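\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\dd}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}}

\begin{document}

\noindent{\LARGE\bf Nonintegrability of the Serre--Green--Naghdi equations\par}

\vspace{6mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove that the one-dimensional Serre--Green--Naghdi equations are not integrable in any of the three standard local senses.
Each of their generalized symmetries is equivalent to a Lie symmetry.
Their space of local conservation laws is five-dimensional and is spanned by the laws of mass, momentum, energy, center of mass and tangential velocity.
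They have no Lax pair: near generic points, every matrix zero-curvature representation is gauge equivalent to a triangular one.
The differential order, the matrix size and the smooth dependence on derivatives are arbitrary.
The proofs rest on two rigidity properties of the linearized equations along characteristics.
They apply to a class of fluids with internal inertia that also contains a standard model of bubbly liquids.
}\par\vspace{4mm}

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Several basic models of long water waves are integrable.
Among them are the Korteweg--de Vries equation, the Kaup--Boussinesq system~\cite{kaup} and the two-component Camassa--Holm system~\cite{cons}.
Each has infinitely many generalized symmetries and local conservation laws, as well as a Lax pair.
All three are derived for waves of small amplitude.

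Dropping the restriction on the amplitude while keeping the leading dispersive terms gives the Serre--Green--Naghdi (SGN) equations \cite{gree,serr,suga}, a standard model in coastal hydrodynamics.
They are variational and have explicit solitary and cnoidal waves, so it is natural to ask whether they are integrable as well.
The expected answer is negative, since collisions of their solitary waves are inelastic in numerical experiments~\cite{miri,mits}.
Four conserved densities without explicit dependence on time and space are known~\cite{duch,gavr15}, but the list has not been shown to be complete.
The recent paper~\cite{cong} calls the system ``apparently non-integrable'', and we know of no proof.

The closest rigorous results concern point symmetries.
The SGN equations belong to the class of fluids with internal inertia~\cite{gavr01}, whose group classification in one dimension was carried out in~\cite{hema}.
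Lie symmetries of the SGN equations in Lagrangian coordinates and the associated Noether conservation laws were found in~\cite{siri} and extended to uneven bottoms in~\cite{doro}.
These computations do not exclude objects of higher order.

For other equations of hydrodynamics, complete descriptions of conservation laws are available.
See~\cite{duzh} for the Benjamin--Bona--Mahony equation and~\cite{shev} for the three-dimensional Euler equations.
Zero-curvature representations of unbounded order have been studied mainly for evolution equations \cite{igon,marv02}, and the SGN system is not of this form.

In this paper we settle the integrability question for the SGN equations over a flat bottom.
We find all their generalized symmetries and local conservation laws and prove that they have no irreducible zero-curvature representation of rank greater than one.
The symmetries and conservation laws that survive are the known ones, and the new assertion about them is completeness.

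The proofs use several established ideas.
Comparing the two leading coefficients of a linearized symmetry is the starting point of the symmetry approach to integrability~\cite{mikh,zhib}.
The Lie algebra in Section~\ref{sec:char} is a version of the characteristic algebra of~\cite{lezn}.
Gauge normalization of zero-curvature representations goes back to \cite{igon,marv02}, and our last step is a computation in the manner of Wahlquist and Estabrook~\cite{wahl}.
What makes these ideas work in all orders is the following.
Along either family of characteristics, the linearized equations reduce to a $2\times2$ system.
We show that this system is irreducible and that its derivative across the characteristics cannot be removed by a local gauge transformation.

The paper has the following structure.
Section~\ref{sec:model} introduces the model, a class containing it, and coordinates adapted to the characteristics.
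The two rigidity properties are proved in Section~\ref{sec:char}.
Generalized symmetries are computed for the entire class in Section~\ref{sec:sym}.
In Section~\ref{sec:cl} we deduce the description of conservation laws and return to Eulerian variables (Theorems~\ref{thm:clSGN} and~\ref{thm:symSGN}).
Section~\ref{sec:zcr} treats Lax pairs (Theorem~\ref{thm:zcr}).
The scope of the results is discussed in Section~\ref{sec:concl}.

\section{Serre--Green--Naghdi equations and fluids with internal inertia}\label{sec:model}

\subsection{Mathematical model}

The SGN equations for the depth $h>0$ and the mean velocity $u$ are
\begin{equation}\label{eq:SGN}
h_t+(hu)_x=0,\quad (hu)_t+(hu^2+p)_x=0,\quad
p:=\tfrac12gh^2+\tfrac13h^3(u_x^2-u_{tx}-uu_{xx}),
\end{equation}
where $g>0$.
Define the mass coordinate $s$ by $\dd s=h\,\dd x-hu\,\dd t$.
The particle position $x(t,s)$ satisfies $x_t=u$, $x_s=1/h$ and the Euler--Lagrange equation for
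\[
L=\tfrac12x_t^2+\tfrac12\mu(x_s)x_{ts}^2-\varepsilon(x_s)
\]
with $\mu(\tau)=1/(3\tau^4)$ and $\varepsilon(\tau)=g/(2\tau)$, see~\cite{doro,siri}.

We allow $\mu>0$ and $\varepsilon$ to be arbitrary real analytic functions, which gives a class of fluids with internal inertia.
Introduce $y$ by $\dd y=\pm\sqrt{\mu}\,\dd\tau$, and write $\tau=T(y)$ and $e(y):=\varepsilon(T(y))$.
Then $T'\ne0$ and $L=\frac12x_t^2+\frac12y_t^2-e(y)$, and the Euler--Lagrange equation is
\begin{equation}\label{eq:main}
\Delta:=x_{tt}+p_s=0,\quad\text{where}\quad x_s=T(y),\quad y_{tt}+e'(y)+pT'(y)=0.
\end{equation}
The last two relations define $y$ and $p$.
\emph{Throughout the paper we assume that $T$ is not a polynomial.}
Thus each derivative of~$T$ has only isolated zeros.

For the SGN equations,
\begin{equation}\label{eq:SGNTe}
y=\frac h{\sqrt3},\quad T=\frac1{\sqrt3\,y},\quad e=\frac{\sqrt3}2gy.
\end{equation}
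For a bubbly liquid with incompressible carrier phase \cite{gavr01,wijn}, $\mu$ is proportional to $(\tau-\tau_0)^{-1/3}$.
Hence $T-\tau_0$ is proportional to $y^{6/5}$, and the assumption holds for any analytic gas law.

\subsection{Coordinates and orders}

The equation~\eqref{eq:main} can be solved for $x_{ttss}$.
Put $w:=y_t$, $q:=p_s$ and $f:=-T'$.
As coordinates on the infinitely prolonged equation~$\mathcal E$ we take $t$, $s$, $x$, $u$ and the columns
\[
z_k=(y_k,w_k)^{\mathsf T}:=D_s^k(y,w)^{\mathsf T},\quad
v_k=(p_k,q_k)^{\mathsf T}:=D_t^k(p,q)^{\mathsf T},\quad k\geqslant0.
\]
They are related in a triangular way to the parametric derivatives $\p_t^i\p_s^jx$ with $\min(i,j)\leqslant1$.
The total derivatives act by
\begin{gather*}
D_tx=u,\quad D_tu=-q,\quad D_tv_k=v_{k+1},\quad D_tz_k=D_s^k(w,\,fp-e')^{\mathsf T},\\
D_sx=T,\quad D_su=T'w,\quad D_sz_k=z_{k+1},\quad D_sv_k=D_t^k(q,\,f^2p+T'e'-T''w^2)^{\mathsf T}.
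\end{gather*}
We also write $x_j:=D_t^jx$, so that $x_1=u$, $x_{j+2}=-q_j$ and $D_sx_j=D_t^jT$.

A \emph{differential function} is a smooth function of finitely many coordinates on~$\mathcal E$.
Our considerations are local, and domains are products of open intervals.
The differential functions of the Eulerian system~\eqref{eq:SGN} are those that do not involve~$s$ explicitly.
Its total derivatives are $hD_s$ and $D_t-huD_s$.

\begin{notation}
By $\ord_s\varphi$ (resp.\ $\ord_t\varphi$) we denote the greatest $k$ such that $\varphi$ depends on~$z_k$ (resp.\ on~$v_k$), and we set it to $-1$ if there is no such~$k$.
The algebra $\mathcal S$ consists of the functions with $\ord_t=-1$.
The algebra $\mathcal T$ consists of those with $\ord_s=-1$, that is, of the functions of $t$, $s$, $x_j$ and~$p_j$.
Derivatives with respect to columns are rows, and $I$ is the identity matrix.
\end{notation}

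Put $V:=e''+pT''=e''-f'p$ and
\[
U:=\begin{pmatrix}0&1\\-V&0\end{pmatrix}=\frac{\p(D_tz_0)}{\p z_0},\qquad
\tilde U:=\begin{pmatrix}0&1\\f^2&0\end{pmatrix}=\frac{\p(D_sv_0)}{\p v_0}.
\]
The two characteristic directions can often be treated together.
We let $(D,D',W,\omega,r_k,\ord)$ stand for
\[
(D_t,D_s,U,-V,z_k,\ord_s)\ \ \text{(first setting)}\quad\text{or}\quad
(D_s,D_t,\tilde U,f^2,v_k,\ord_t)\ \ \text{(second setting)}.
\]
The formulas for the total derivatives give the following rules in both settings.
\begin{enumerate}\itemsep=0ex
\item[(O1)] $\ord D\varphi\leqslant\ord\varphi$ and $\ord D'\varphi\leqslant\ord\varphi+1$.
\item[(O2)] If $\ord\varphi\leqslant k$ with $k\geqslant0$, then $(D'\varphi)_{r_{k+1}}=\varphi_{r_k}$.
Thus $D'$ raises any nonnegative order by exactly one.
\item[(O3)] If $\ord\varphi\leqslant k$ with $k\geqslant0$, then $(D\varphi)_{r_k}=D\varphi_{r_k}+\varphi_{r_k}W$.
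\end{enumerate}

\section{Linearized equations along characteristics}\label{sec:char}

Functions in this section may be complex-valued.
We first prove an auxiliary statement for each characteristic direction.

\begin{lemma}\label{lem:indep}
If $\varphi,\psi,\chi\in\mathcal T$ and $D_s\varphi=\psi+f^2\chi$, then $\chi=0$ and $\varphi$ does not depend on any~$x_j$.
\end{lemma}

\begin{proof}
We have $D_s\varphi=\varphi_s+\sum_j\varphi_{p_j}q_j+\sum_j\varphi_{x_j}D_t^jT$.
The function $D_t^jT$ is a polynomial in~$w$ of degree~$j$ with the leading coefficient $T^{(j)}\not\equiv0$.
Hence $\varphi_{x_j}=0$ for $j\geqslant1$, and $\varphi_xT-\chi f^2$ does not depend on~$y$.
The functions $1$, $T$ and $f^2$ are linearly independent, because $T'^2=aT+b$ would give $T''=a/2$.
\end{proof}

The identity $D_s^2p=f^2p+T'e'-T''w^2$ shows that every $D_s^ip$ is affine in $(p,q)$.
Therefore, on~$\mathcal S$ we have
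\[
D_t=F+pY+qZ,
\]
where the vector fields $F$, $Y$ and $Z$ map $\mathcal S$ to itself.
Set $Z_1:=[Z,[Y,F]]$ and $Z_2:=[Z,[Z,F]]$.
These five fields preserve the algebra $\mathcal S_1$ of functions of $(t,s,x,u,z_0,z_1)$, on which they act as
\begin{equation}\label{eq:trunc}
\begin{gathered}
F=\p_t+u\p_x+w\p_y-e'\p_w+w_1\p_{y_1}-e''y_1\p_{w_1},\quad Y=f\p_w+f'y_1\p_{w_1},\\
Z=-\p_u+f\p_{w_1},\quad Z_1=-2ff'\p_{w_1},\quad Z_2=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:order}
Let $\Theta$ be a finite tuple of elements of~$\mathcal S$ such that $F\Theta$, $Y\Theta$ and $Z\Theta$ are polynomials in~$\Theta$ with coefficients in~$\mathcal S_1$.
If $Z_2\Theta=0$, then the entries of $\Theta$ belong to~$\mathcal S_1$.
\end{lemma}

\begin{proof}
The real Lie algebra generated by $F$, $Y$ and $Z$ preserves the algebra $\mathcal S_1[\Theta]$.
Its elements that annihilate $\mathcal S_1[\Theta]$ form an ideal~$\mathfrak n$, and $Z_2\in\mathfrak n$.
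The $z$-components of $F$, $Y$ and $Z$ do not involve $(t,s,x,u)$, so we can compute $z$-components of commutators separately.

Assign the weight $k$ to $y_k$ and $w_k$, and consider polynomials in $z_1,z_2,\dots$ with coefficients depending on~$z_0$.
A vector field has weight at most~$d$ if its $z_k$-components have weight at most $k+d$ for all~$k$.
Such bounds add under commutators.
For a vector field~$X$ on the $(y,w)$-plane, let $X^{[n]}$ be the field whose $z_k$-component is $\frac{k!}{(k-n)!}D_s^{k-n}X$ for $k\geqslant n$ and zero for $k<n$.
It has weight~$-n$.
If we view the $z_k$ as the derivatives at zero of a formal curve $z(\lambda)$, then $X^{[n]}$ is the variation $\lambda^nX(z(\lambda))$.
Consequently, $[X^{[n]},\tilde X^{[\tilde n]}]=[X,\tilde X]^{[n+\tilde n]}$.

We write $H\approx X^{[n]}$ if the difference has weight at most $-n-1$.
By induction, the coefficients of $D_s^ip$ as an affine function of $(p,q)$ have weight at most $i-2$ for $i\geqslant2$.
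The Leibniz rule for $D_tw_k=D_s^k(fp-e')$ then gives
\[
F\approx(w\p_y-e'\p_w)^{[0]},\quad Y\approx(f\p_w)^{[0]},\quad Z\approx(f\p_w)^{[1]}.
\]
If $H\approx(\varphi\p_w)^{[n]}$ and $\tilde H\approx(\psi\p_w)^{[\tilde n]}$ with functions $\varphi$ and $\psi$ of~$y$, then
\[
[H,F]\approx(\varphi\p_y-w\varphi'\p_w)^{[n]},\quad [\tilde H,[H,F]]\approx(-(\varphi\psi)'\p_w)^{[n+\tilde n]}.
\]
In particular, $Z_i\approx(-2ff'\p_w)^{[i]}$ for $i=1,2$.

Fix a value $y^0$ at which $f'f''\ne0$.
We claim that for each $n\geqslant2$ there is $H\in\mathfrak n$ with $H\approx(\varphi\p_w)^{[n]}$ and $\varphi(y^0)\ne0$.
For $n=2$ take $Z_2$.
Given such an~$H$, the fields $[Z,[H,F]]$ and $[Z_1,[H,F]]$ lie in~$\mathfrak n$ and correspond to $n+1$ and to the functions $-(f\varphi)'$ and $2(ff'\varphi)'$.
These functions cannot both vanish at~$y^0$, since the Wronskian of $f$ and $ff'$ is $f^2f''$.
This proves the claim.

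Now let $\ord_s\Theta\leqslant n$ with $n\geqslant2$.
Elements of $\mathfrak n$ have no components along $(t,s,x,u)$.
Hence $H\Theta=[H,F]\Theta=0$ reads $\varphi\Theta_{w_n}=\varphi\Theta_{y_n}-w\varphi'\Theta_{w_n}=0$, and $\Theta_{z_n}=0$ at $y=y^0$.
The admissible values $y^0$ are dense, so $\Theta_{z_n}=0$ everywhere.
Descending induction on~$n$ completes the proof.
\end{proof}

The next lemma contains the two rigidity properties on which the paper is based.

\begin{lemma}\label{lem:key}
In both settings and on any domain, the following holds for differential functions.
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] If $D\theta=0$, then $\theta$ depends only on $s$ in the first setting and only on $t$ in the second.
\item[\rm(b)] The equation $D\varrho+\varrho^2=\omega$ has no solutions.
\item[\rm(c)] The equation $D\Psi=[W,\Psi]+D'W$ has no solutions among traceless $2\times2$ matrices.
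\end{enumerate}
\end{lemma}

\begin{proof}
For $\Psi=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha\end{smallmatrix}\right)$, the equation in (c) is
\[
D\beta=-2\alpha,\quad D\alpha=\gamma-\omega\beta,\quad D\gamma=2\omega\alpha+D'\omega.
\]

\noindent\emph{Second setting.}
The functions $\omega=f^2$ and $D_t\omega=2ff'w$ have $\ord_s\leqslant0$.
By (O2), all the unknowns therefore belong to~$\mathcal T$, and we apply Lemma~\ref{lem:indep}.
In~(a), $\theta$ does not depend on the~$x_j$, and $\theta_s+\sum_j\theta_{p_j}q_j=0$ gives $\theta=\theta(t)$.
In~(b) we obtain the contradiction $1=0$.
In~(c), the equation for $D_s\alpha$ gives $\beta=0$.
Then $\alpha=\gamma=0$, which contradicts $D_t\omega\not\equiv0$.

\medskip\noindent\emph{First setting.}
The functions $\omega=f'p-e''$ and $D_s\omega=f'q+f''y_1p-e'''y_1$ have $\ord_t\leqslant0$.
By (O2), all the unknowns belong to~$\mathcal S$, so we can split the equations with respect to $(p,q)$.
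We will use the following consequence of~\eqref{eq:trunc}.

\smallskip\noindent
$(*)$ \emph{If $\varphi\in\mathcal S_1$ and the fields $Z$ and $Z_1$ annihilate both $\varphi$ and $F\varphi$, then $\varphi=\varphi(t,s,y,w)$.}

\smallskip\noindent
Indeed, $\varphi$ and $F\varphi$ do not depend on $u$ and $w_1$, and thus $\varphi_x=(F\varphi)_u=0$ and $\varphi_{y_1}=(F\varphi)_{w_1}=0$.

(a) The fields $F$, $Y$ and $Z$ annihilate $\theta$.
By Lemma~\ref{lem:order} and $(*)$, $\theta=\theta(t,s,y,w)$.
Then $Y\theta=0$ gives $\theta_w=0$, and $F\theta=0$ gives $\theta_t=\theta_y=0$.

(b) We have $F\varrho=-\varrho^2-e''$, $Y\varrho=f'$ and $Z\varrho=0$.
Hence $[Z,F]\varrho=0$ and $[Y,F]\varrho=-2f'\varrho-wf''$, so that $Z_2\varrho=Z_1\varrho=0$.
By Lemma~\ref{lem:order} and $(*)$, $\varrho=\varrho(t,s,y,w)$.
The equation $Y\varrho=f'$ gives $\varrho=wf'/f+\varrho^0(t,s,y)$.
The coefficient of $w^2$ in $F\varrho+\varrho^2+e''$ is then $f''/f\not\equiv0$, a contradiction.

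(c) For $\Theta=(\beta,\alpha,\gamma)$ we have
\[
F\Theta=(-2\alpha,\ \gamma+e''\beta,\ -2e''\alpha-e'''y_1),\quad
Y\Theta=(0,\ -f'\beta,\ 2f'\alpha+f''y_1),\quad
Z\Theta=(0,0,f').
\]
Thus $[Z,F]\Theta=(0,f',-wf'')$ and $Z_2\Theta=0$, and Lemma~\ref{lem:order} applies.
Further, $[Y,F]\beta=2f'\beta$ and $[Y,F]\alpha=f''(y_1+w\beta)$, whence $Z_1\beta=Z_1\alpha=0$.
By $(*)$, $\beta$ depends only on $(t,s,y,w)$.
The same is then true for $\alpha=-\frac12F\beta$ and for $\gamma=F\alpha-e''\beta$.
Therefore $Z\gamma=0$, which contradicts $Z\gamma=f'$.
\end{proof}

Let $\mathfrak s$ denote the trivial bundle with fiber $\mathfrak{sl}_2(\mathbb C)$, equipped with the operator $D-\ad W$.

\begin{corollary}\label{cor:irr}
On no domain does $\mathfrak s$ have a proper nonzero invariant subbundle.
In particular, any $2\times2$ matrix $M$ with $DM=[W,M]$ is scalar, $M=\theta I$ with $D\theta=0$.
\end{corollary}

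\begin{proof}
The trace form is invariant and nondegenerate.
Passing to the orthogonal complement if necessary, we may assume that the subbundle is spanned by a section $H\ne0$ with $DH=[W,H]+\lambda H$.
Since $D\det H=2\lambda\det H$, on a smaller domain $H$ has a smooth eigenvalue $\nu$ with $D\nu=\lambda\nu$.
If $(H-\nu I)a=0$, then differentiation gives $(H-\nu I)(Da-Wa)=0$.
Thus the line $\ker(H-\nu I)$ is invariant under $D-W$.
The line spanned by $(0,1)^{\mathsf T}$ is not invariant, so on an open set our line is spanned by some $(1,\varrho)^{\mathsf T}$.
Its invariance means that $D\varrho+\varrho^2=\omega$, contrary to Lemma~\ref{lem:key}(b).
For the last assertion, consider the traceless part of~$M$.
\end{proof}

For Lax pairs we need a version of this statement with coefficients in an arbitrary flat bundle.
The indices $a$, $b$ and $c$ below take the values $1,2$, with summation over~$c$.

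\begin{lemma}\label{lem:twist}
Let $\hat D$ and $\hat D'$ be commuting operators on $\mathbb C^d$-valued differential functions that differ from $D$ and $D'$ by multiplication by matrices.
If $\mathbb C^d$-valued functions $X_{ab}=X_{ba}$ satisfy
\[
\hat DX_{ab}+X_{cb}W^c_a+X_{ac}W^c_b=0,
\]
then $X_{ab}=0$.
\end{lemma}

\begin{proof}
The symmetric square of $\mathbb C^2$ is the adjoint module of $\mathfrak{sl}_2(\mathbb C)$.
Hence $X$ defines a bundle map $\Gamma$ from $\mathfrak s$ to the trivial bundle with fiber $\mathbb C^d$ such that $\hat D(\Gamma H)=\Gamma(DH-[W,H])$.
Define bundle maps $\Gamma_k$ by $\Gamma_kH:=(\hat D')^k(\Gamma H)$ for constant~$H$.
For such~$H$,
\begin{equation}\label{eq:Gamma}
\hat D(\Gamma_kH)=-\sum_{i=0}^k\binom ki\Gamma_{k-i}[(D')^iW,H].
\end{equation}

Suppose that $\Gamma\ne0$.
Let $\mathcal V_k$ be the sum of the images of $\Gamma_0,\dots,\Gamma_k$, and let $\mathcal V_{-1}:=0$.
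On a smaller domain, $\mathcal V_0\ne0$ and $\mathcal V_0,\dots,\mathcal V_d$ have constant ranks.
By~\eqref{eq:Gamma} they are $\hat D$-invariant, and $\Gamma_k$ induces a surjection $\mathfrak s\to\mathcal V_k/\mathcal V_{k-1}$ intertwining $D-\ad W$ and~$\hat D$.
By Corollary~\ref{cor:irr}, this surjection is either zero or an isomorphism.

Take the least $k\geqslant1$ with $\mathcal V_k=\mathcal V_{k-1}$.
Then $\Gamma_{k-1}$ induces an isomorphism, so $\Gamma_k\equiv\Gamma_{k-1}K$ modulo $\mathcal V_{k-2}$ for an endomorphism $K$ of~$\mathfrak s$.
Applying $\hat D$ to this congruence and using~\eqref{eq:Gamma}, we obtain
\[
DK-[\ad W,K]=-k\ad(D'W).
\]
Let $\ad\Psi^0$ be the image of $K$ under the $\mathfrak{sl}_2$-equivariant projection of $\mathop{\rm End}\mathfrak{sl}_2$ onto $\ad\mathfrak{sl}_2$.
Then $-\Psi^0/k$ solves the equation in Lemma~\ref{lem:key}(c), which is impossible.
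\end{proof}

\section{Generalized symmetries}\label{sec:sym}

Up to equivalence, a generalized symmetry of~\eqref{eq:main} is given by its characteristic~$\xi$, which is a solution on~$\mathcal E$ of the linearized system
\begin{equation}\label{eq:lin}
D_s\xi=T'\eta,\quad D_t^2\eta+V\eta+T'\pi=0,\quad D_t^2\xi+D_s\pi=0.
\end{equation}
The first two equations define the variations $\eta$ and $\pi$ of $y$ and~$p$.

A \emph{conserved current} is a form $\Omega=C^s\dd s+C^t\dd t$ with $D_tC^s=D_sC^t$.
It is \emph{trivial} if it equals $\bar\dd\theta:=D_s\theta\,\dd s+D_t\theta\,\dd t$ for a differential function~$\theta$.
\emph{Conservation laws} are conserved currents modulo trivial ones.
A \emph{potential} of $\Omega$ is an additional coordinate $\sigma$ with $D_s\sigma=C^s$ and $D_t\sigma=C^t$.
Part (ii) of the following lemma will be needed for the return to Eulerian variables.

\begin{lemma}\label{lem:sorder}
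{\rm(i)} Each generalized symmetry has the form $\xi=m(s)T+\tilde\xi$ with $\tilde\xi\in\mathcal T$.

\noindent
{\rm(ii)} Let $\sigma$ be a potential of a conserved current $\Omega$ with $\ord_sC^s\leqslant1$ and $\ord_sC^t\leqslant0$.
If \eqref{eq:lin} has a solution $\xi=\sigma T+\xi^0$ with a differential function~$\xi^0$, then $\Omega$ is trivial.
\end{lemma}

\begin{proof}
We treat both parts together, setting $\sigma=0$ in~(i).
In~(ii), the rules (O1)--(O3) of the first setting remain valid for functions involving~$\sigma$, except that (O1) must be used with nonnegative bounds for orders, and (O2) and (O3) with $k\geqslant1$.

Put $N:=\max(\ord_s\xi,0)+1$ and $\zeta:=(\eta,D_t\eta)^{\mathsf T}$.
Then $\ord_s\zeta\leqslant N$, and $\zeta-\sigma z_1$ does not involve~$\sigma$.
The last equation in~\eqref{eq:lin} and (O2) give $\ord_s\pi\leqslant\max(N-2,0)$.
The second equation reads
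\begin{equation}\label{eq:zeta}
D_t\zeta=U\zeta+(0,f\pi)^{\mathsf T}.
\end{equation}
By (O3), the matrix $M:=\zeta_{z_N}$ satisfies $D_tM=[U,M]$.

Suppose that $N\geqslant2$.
Then $M$ does not involve $\sigma$, so $M=m(s)I$ by Corollary~\ref{cor:irr} and Lemma~\ref{lem:key}(a).
The first row of $M$ is $\xi_{z_{N-1}}/T'$, and hence $m\not\equiv0$.
Since $\ord_sD_s^ip\leqslant i-2$ for $i\geqslant2$, we have $(D_tz_N)_{z_{N-1}}=ND_sU$.
Differentiating~\eqref{eq:zeta} with respect to $z_{N-1}$, we find that $\check M:=\zeta_{z_{N-1}}$ satisfies
\[
D_t\check M=[U,\check M]-NmD_sU.
\]
The traceless part of $\check M$ does not involve $\sigma$.
Dividing it by $-Nm$ on a domain where $m\ne0$, we obtain a contradiction with Lemma~\ref{lem:key}(c).

Thus $N=1$, and the traceless part of $M$ vanishes by Corollary~\ref{cor:irr}.
Therefore $M=(\sigma+\theta)I$ with a differential function $\theta$, and $D_t(\sigma+\theta)=0$.
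In~(i) we have $\theta=m(s)$, and the first row of $M$ gives $\xi_y=mT'$ and $\xi_w=0$, as required.
In~(ii), the differential function $D_s(\sigma+\theta)$ is annihilated by~$D_t$.
Hence it equals $m'(s)$ for some function~$m$, and $\Omega=\bar\dd(m-\theta)$.
\end{proof}

\begin{lemma}\label{lem:torder}
Each generalized symmetry has the form $\xi=m(s)x_s+n(t)x_t+\kappa(t)x+\psi(t,s)$, where $m''=0$ and $n''+2\kappa'=0$.
Moreover,
\[
\pi=mq+np_1+(\kappa+2n'-m')p+\varpi(t,s)\quad\text{with}\quad\psi_{tt}+\varpi_s=0.
\]
\end{lemma}

\begin{proof}
Write $\xi=mT+\tilde\xi$ as in Lemma~\ref{lem:sorder}, and put $\tilde\eta:=\eta-my_1$ and $\tilde\pi:=\pi-mq$.
We have $D_t^2y_1+Vy_1+T'q=0$ and $D_t^2T=-D_sq$, so \eqref{eq:lin} becomes
\begin{equation}\label{eq:lin2}
T'\tilde\eta=m'T+D_s\tilde\xi,\quad
D_t^2\tilde\eta+V\tilde\eta+T'\tilde\pi=0,\quad
D_t^2\tilde\xi+m'q+D_s\tilde\pi=0.
\end{equation}
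The third equation shows that $D_s\tilde\pi\in\mathcal T$.
By (O2) and Lemma~\ref{lem:indep}, $\tilde\pi=\tilde\pi(t,s,p_0,\dots,p_J)$ for some $J\geqslant1$.
The operator $D_t^2$ raises by two the highest index of the $x_j$, and also of the~$p_j$, that occur in~$\tilde\eta$.
Hence the second equation implies that $\tilde\eta$ depends only on $t$, $s$, $y$, $w$ and the $p_j$ with $j\leqslant J-2$.

Eliminating $\tilde\xi$ from~\eqref{eq:lin2} gives
\begin{equation}\label{eq:elim}
D_s^2\tilde\pi+m''q-2m'D_t^2T+D_t^2(T'\tilde\eta)=0.
\end{equation}
The only terms in~\eqref{eq:elim} that involve the $q_j$ are
$\sum_{i,j}\tilde\pi_{p_ip_j}q_iq_j+2\sum_j\tilde\pi_{sp_j}q_j+m''q$.
They must vanish, and thus
\[
\tilde\pi=\sum_{j=0}^Ja_j(t)p_j-\tfrac12m'p+\varpi(t,s).
\]

Let $J\geqslant2$.
The second equation in~\eqref{eq:lin2} gives $\tilde\eta_{p_{J-2}}=-T'a_J$ and
\[
D_t^2(T'\tilde\eta)=-f^2\tilde\pi+2T''wD_t\tilde\eta+(D_t^2T'-VT')\tilde\eta.
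\]
Using this, the formula for $D_sq_j$ and the identity $D_t(f^2)=2T'T''w$, we compute
\[
\big(D_t^2(T'\tilde\eta)\big)_{p_{J-1}}=-a_{J-1}f^2-a_JD_t(f^2),\quad
(D_s^2\tilde\pi)_{p_{J-1}}=a_{J-1}f^2+(J+1)a_JD_t(f^2).
\]
Now \eqref{eq:elim} yields $Ja_JD_t(f^2)=0$, that is, $a_J=0$.
We may therefore take $J=1$.

With $n:=a_1$, the third equation in~\eqref{eq:lin2} reads
\[
D_t^2\tilde\xi=nx_3+(a_0+\tfrac12m')x_2+\tfrac12m''p-\varpi_s.
\]
Comparing the highest derivatives shows that $\tilde\xi$ depends only on $(t,s,x,u)$, that $m''=0$ and that $\tilde\xi_u=n$.
The coefficient of $x_2$ gives $\tilde\xi_x=a_0+\frac12m'-2n'=:\kappa(t)$.
The coefficient of $u$ gives $n''+2\kappa'=0$.
The remaining terms give $\kappa''=0$ and $\psi_{tt}+\varpi_s=0$.
\end{proof}

\begin{theorem}\label{thm:sym}
Every generalized symmetry of the equation~\eqref{eq:main} is equivalent to a Lie symmetry.
The characteristics of symmetries are exactly the functions
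\begin{equation}\label{eq:xi}
\xi=(m_1s+m_0)x_s+(n_1t+n_0)x_t+\kappa x+ls+c_1t+c_0
\end{equation}
with constant coefficients such that, for some constants $b$ and $\varpi$,
\begin{equation}\label{eq:class}
(\kappa y+b)T'=(m_1+\kappa)T+l,\quad (\kappa y+b)e''-(2n_1+\kappa)e'+\varpi T'=0.
\end{equation}
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{lem:torder}, $\eta=my_1+nw+\chi$, where $T'\chi=(m'+\kappa)T+\psi_s$.
Substitute $\eta$ and $\pi$ into the second equation of~\eqref{eq:lin}.
The coefficient of $p$ gives $T''\chi-T'\chi_y+(\kappa-m')T'=0$.
Together with $(T'\chi)_y=(m'+\kappa)T'$, this implies $\chi_y=\kappa$ and $\chi T''=m'T'$.

Since $m'$ is constant, the last equality shows that $\chi$ does not depend on $(t,s)$.
Thus $\chi=\kappa y+b$ with constant $\kappa$ and~$b$, the derivative $\psi_s=:l$ is constant, and $n''=0$.
This gives the first equation in~\eqref{eq:class}.
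What is left of the second equation of~\eqref{eq:lin} is the second equation in~\eqref{eq:class}.
It forces $\varpi$ to be constant, so $\psi_{tt}=0$.
Conversely, the same substitution shows that \eqref{eq:xi} and \eqref{eq:class} imply~\eqref{eq:lin}.
\end{proof}

For the SGN data~\eqref{eq:SGNTe}, the conditions~\eqref{eq:class} reduce to $b=l=\varpi=0$, $\kappa=-2n_1$ and $m_1=4n_1$.

\begin{corollary}\label{cor:symSGN}
The generalized symmetries of the SGN equations in Lagrangian coordinates are spanned by the characteristics
$1$, $t$, $x_t$, $x_s$ and $tx_t+4sx_s-2x$.
\end{corollary}

This is the Lie invariance algebra found in~\cite{siri}, see also~\cite{doro}.

\section{Conservation laws}\label{sec:cl}

The equation~\eqref{eq:main} is normal, since it takes the Kovalevskaya form in the variables $t\pm s$.
We use Noether's theorem in the following standard form, see \cite[Chapter~5]{boch} and \cite[Chapters~4 and~5]{olve}.
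On a contractible domain, each conservation law of a normal Euler--Lagrange equation $\Delta=0$ has a representative whose divergence off the equation equals $\Xi\Delta$ for some function $\Xi$ on the jet space.
The restriction of $\Xi$ to~$\mathcal E$, called the characteristic of the conservation law, is well defined and is a symmetry.
It vanishes only for the zero conservation law.
Conversely, each variational symmetry is the characteristic of a conservation law.

\begin{theorem}\label{thm:cl}
The characteristics of conservation laws of the equation~\eqref{eq:main} are exactly the symmetries~\eqref{eq:xi} with $m_1=n_1+2\kappa$.
\end{theorem}

\begin{proof}
The variation of $L$ along~\eqref{eq:xi} is
\[
(m_1s+m_0)D_sL+(n_1t+n_0)D_tL+(n_1+\kappa)(u^2+w^2)+c_1u-(\kappa y+b)e'.
\]
The second equation in~\eqref{eq:class} integrates to $(\kappa y+b)e'=2(n_1+\kappa)e-\varpi x_s+{\rm const}$.
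Hence the variation equals $\lambda L$ plus a total divergence, where $\lambda:=n_1+2\kappa-m_1$.
If $\lambda=0$, the symmetry is variational.

In general we have $\mathsf E(\xi\Delta)=\lambda\Delta$, where $\mathsf E$ is the Euler operator.
Suppose that $\xi$ is the characteristic of a conservation law.
By Hadamard's lemma, $\Xi=\xi+\mathcal P\Delta$ for an operator $\mathcal P$ in total derivatives.
Let $\ell$ be the linearization of~$\Delta$, which is formally self-adjoint.
Then
\[
0=\mathsf E(\Xi\Delta)=\lambda\Delta+\ell(\mathcal P+\mathcal P^*)\Delta+\cdots,
\]
where the omitted terms are at least quadratic in $\Delta$ and its total derivatives.
These derivatives are independent coordinates transversal to~$\mathcal E$, so the operator $\lambda+\ell\circ(\mathcal P+\mathcal P^*)$ vanishes on~$\mathcal E$.
Since $\ell$ has order four at every point, $\ell\circ(\mathcal P+\mathcal P^*)$ is either zero or of order at least four.
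Therefore $\lambda=0$.
\end{proof}

Every equation~\eqref{eq:main} has the conserved currents
\begin{gather*}
\Omega_1=u\,\dd s-p\,\dd t,\qquad
\Omega_2=(\tfrac12u^2+\tfrac12w^2+e)\,\dd s-pu\,\dd t,\\
\Omega_3=(x-tu)\,\dd s+tp\,\dd t,\qquad
\Omega_4=(uT+wy_1)\,\dd s+(\tfrac12u^2+\tfrac12w^2-e-pT)\,\dd t.
\end{gather*}
Their characteristics are $1$, $x_t$, $-t$ and $x_s$.
The scaling in Corollary~\ref{cor:symSGN} has $\lambda=-7$.
Thus $\Omega_1,\dots,\Omega_4$ represent a basis of conservation laws of the SGN equations in Lagrangian coordinates.

\begin{theorem}\label{thm:clSGN}
The space of local conservation laws of the SGN equations~\eqref{eq:SGN} is five-dimensional.
A basis is given by the conservation laws with the densities
\[
h,\quad hu,\quad \tfrac12hu^2+\tfrac16h^3u_x^2+\tfrac12gh^2,\quad h(x-tu),\quad u-\tfrac13hh_xu_x.
\]
\end{theorem}

\begin{proof}
These are the coefficients of $\dd x$ in $\dd s,\Omega_1,\dots,\Omega_4$.
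A conserved current $\Omega$ of~\eqref{eq:SGN} is a conserved current of~\eqref{eq:main} that does not involve~$s$.
Hence $\Omega=\sum_ic_i\Omega_i+\bar\dd\theta$, where $\theta$ may involve~$s$.
The partial derivative $\p_s$ commutes with $D_t$ and $D_s$, so $\bar\dd\theta_s=0$.
By Lemma~\ref{lem:key}(a), $\theta_s$ is a constant~$c$.
Therefore $\Omega=c\,\dd s+\sum_ic_i\Omega_i+\bar\dd\theta^0$, where $\theta^0:=\theta-cs$ does not involve~$s$.
If $\Omega=0$, then all the $c_i$ vanish and $\theta$ is constant, so $c=0$.
This proves linear independence.
\end{proof}

The last density differs by a total $x$-derivative from the tangential velocity $u-(h^3u_x)_x/(3h)$ of~\cite{gavr15}.

A symmetry of~\eqref{eq:SGN} may act nonlocally on the mass coordinate, so Corollary~\ref{cor:symSGN} does not yet describe all such symmetries.
The description of conservation laws closes this gap.

\begin{theorem}\label{thm:symSGN}
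Up to equivalence, the generalized symmetries of the SGN equations~\eqref{eq:SGN} are spanned by the vector fields
\[
\p_t,\quad \p_x,\quad t\p_x+\p_u,\quad t\p_t+2x\p_x+2h\p_h+u\p_u.
\]
\end{theorem}

\begin{proof}
In evolutionary form, a symmetry of~\eqref{eq:SGN} is a derivation $\mathcal Q$ of the differential functions not involving~$s$ that annihilates $t$ and $x$ and commutes with $hD_s$ and $D_t-huD_s$.
Equivalently,
\[
[\mathcal Q,D_s]=C^sD_s,\quad[\mathcal Q,D_t]=C^tD_s,\quad\text{where}\quad C^s:=-h^{-1}\mathcal Qh,\quad C^t:=h\,\mathcal Qu.
\]
The Jacobi identity gives $D_tC^s=D_sC^t$.
Thus $C^s\dd s+C^t\dd t=\Omega+\bar\dd\theta$, where $\Omega$ is a linear combination of $\Omega_1,\dots,\Omega_4$.

Let $\sigma$ be a potential of $\Omega$.
The derivation $\mathcal Q+(\sigma+\theta)D_s$ commutes with $D_t$ and $D_s$.
Applying it to~\eqref{eq:main} shows that its value $\xi=(\sigma+\theta)T$ on $x$ solves~\eqref{eq:lin}.
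By Lemma~\ref{lem:sorder}(ii), $\Omega$ is trivial and hence zero.
We can then take $\sigma=0$, so $\xi=\theta/h$ is one of the symmetries in Corollary~\ref{cor:symSGN}.
Finally, $\mathcal Qh=-hD_s(h\xi)$ and $\mathcal Qu=h^{-1}D_t(h\xi)$.
The characteristic $x_s=1/h$ gives $\mathcal Q=0$, and the other four give the listed fields.
\end{proof}

\section{Zero-curvature representations}\label{sec:zcr}

A \emph{zero-curvature representation} of rank $N$ is a pair $(A,B)$ of complex $N\times N$ matrices of differential functions such that
\begin{equation}\label{eq:zcr}
D_tB-D_sA+[B,A]=0.
\end{equation}
This is the compatibility condition of the Lax pair $\Phi_t=A\Phi$, $\Phi_s=B\Phi$.
A \emph{gauge transformation} is a substitution $\Phi\mapsto G\Phi$ with an invertible matrix $G$ of differential functions.
We call $(A,B)$ \emph{irreducible} if on no subdomain the operators $D_t-A$ and $D_s-B$ have a common proper nonzero invariant subbundle, cf.~\cite{marv04}.
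This property is preserved by gauge transformations and by restriction to subdomains.

Assume that $(A,B)$ is irreducible and $N\geqslant2$.
Our aim is a contradiction, so we shrink the domain whenever needed.
The traces of $A$ and $B$ form a conserved current.
Subtracting the scalar parts, we may assume that $A$ and $B$ are traceless, and we use only gauge transformations with $\det G=1$.
The operators $\hat D_t:=D_t-\ad A$ and $\hat D_s:=D_s-\ad B$ commute.
We let $(P,Q)$ stand for $(A,B)$ in the first setting and for $(B,A)$ in the second.
Then $\hat D=D-\ad P$, $\hat D'=D'-\ad Q$, and \eqref{eq:zcr} reads
\begin{equation}\label{eq:zcr2}
DQ-D'P+[Q,P]=0.
\end{equation}

\begin{lemma}\label{lem:schur}
In both settings, a traceless matrix $X$ with $\hat DX=0$ is zero.
\end{lemma}

\begin{proof}
Suppose that $X\ne0$.
The matrices $X_k:=(\hat D')^kX$ are annihilated by~$\hat D$.
On a smaller domain, $X_0,\dots,X_{d-1}$ are pointwise linearly independent and $X_d=\sum_{k<d}a_kX_k$ for some $d\geqslant1$.
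Applying $\hat D$ gives $Da_k=0$.
By Lemma~\ref{lem:key}(a), the $a_k$ depend only on the independent variable associated with~$D'$.
Solving a linear system of ordinary differential equations in this variable, we find a nonzero combination $\tilde X$ of the $X_k$ with $\hat D\tilde X=\hat D'\tilde X=0$.

The traces of the powers of $\tilde X$ are annihilated by $D_t$ and $D_s$.
Hence they are constant, and so are the eigenvalues of~$\tilde X$.
Since $\tilde X$ is not scalar, any of its eigenspaces is a proper invariant subbundle on an open set.
This contradicts irreducibility.
\end{proof}

\begin{lemma}\label{lem:normal}
After a gauge transformation, $A=A^0+pR$, where
\[
A^0=A^0(t,s,x,u),\quad R=R(t,s,x),\quad B=B(t,s,x,u,y,w).
\]
\end{lemma}

\begin{proof}
Let $\ord Q\leqslant k$ with $k\geqslant0$.
Then \eqref{eq:zcr2} and (O2) give $\ord P\leqslant k-1$.
Suppose that $k\geqslant1$.
We denote differentiation with respect to the $a$th component of $r_k$ by the subscript~$a$, and with respect to that of $r_{k-1}$ by the subscript~${;}a$.
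By (O2) and (O3), differentiation of~\eqref{eq:zcr2} with respect to $r_k$ gives
\begin{equation}\label{eq:Pa}
P_{;a}=\hat DQ_a+Q_cW^c_a.
\end{equation}
Differentiating once more with respect to $r_k$, we see that $Q_{ab}$ satisfies the equation of Lemma~\ref{lem:twist}.
Hence $Q_{ab}=0$, that is, $\ord Q_a\leqslant k-1$.

Next, differentiation of~\eqref{eq:Pa} with respect to $r_{k-1}$ gives
\[
P_{;ab}=\hat DQ_{a;b}+Q_{a;c}W^c_b+Q_{c;b}W^c_a+Q_cW^c_{a;b}+[Q_a,P_{;b}].
\]
The matrix $W$ is traceless, and $W^c_{1;2}=W^c_{2;1}$ because $W$ is a Jacobian matrix of order at most zero.
Antisymmetrizing in $(a,b)$ and using~\eqref{eq:Pa} again, we obtain
\[
\hat D\big(Q_{1;2}-Q_{2;1}+[Q_1,Q_2]\big)=0.
\]
By Lemma~\ref{lem:schur}, the matrix in parentheses vanishes.
This is the compatibility condition of the system $G_{;a}=-GQ_a$.
Take a solution with $\det G=1$ that depends only on $r_{k-1}$ and on the arguments of $Q_1$ and~$Q_2$.
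The transformed matrix $GQG^{-1}+(D'G)G^{-1}$ has order at most $k-1$.

Repeating this step in the first setting, we achieve $\ord_sB\leqslant0$, so that $A$ has entries in~$\mathcal T$.
We then repeat it in the second setting.
Now each $G$ has entries in~$\mathcal T$, so the previous properties are preserved.
The result is $A=A(t,s,x,u,p,q)$ and $B=B(t,s,x,u,y,w)$.

Since $D_tB$ is affine in $v_0=(p,q)^{\mathsf T}$, the second derivatives of $A$ with respect to $v_0$ satisfy the equation of Lemma~\ref{lem:twist} in the second setting.
Thus $A=A^0+pR+q\check R$, where the three coefficients depend on $(t,s,x,u)$.
A gauge transformation $G(t,s,x,u)$ with $G_u=G\check R$ makes $\check R=0$.
Splitting~\eqref{eq:zcr} with respect to $(p,q)$ now gives
\begin{equation}\label{eq:WE}
B_u=-R,\quad fB_w=\hat D_sR,\quad FB-[A^0,B]=D_sA^0.
\end{equation}
In view of the first equation, the $u$-derivative of the second is $\hat D_sR_u=0$.
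By Lemma~\ref{lem:schur}, $R_u=0$.
\end{proof}

\begin{lemma}\label{lem:affine}
The matrix $B$ in Lemma~\ref{lem:normal} is affine in~$w$.
\end{lemma}

\begin{proof}
On matrices depending on $(t,s,x,u,y,w)$, consider the operators
\[
\hat Y:=f\p_w-\ad R,\quad \hat F:=\p_t+u\p_x+w\p_y-e'\p_w-\ad A^0.
\]
The last two equations in~\eqref{eq:WE} read
\begin{equation}\label{eq:WE2}
\hat YB=R_s+TR_x,\quad \hat FB=A^0_s+TA^0_x+T'wA^0_u.
\end{equation}
A direct computation gives $[\hat Y,[\hat Y,\hat F]]=-2ff'\p_w-\ad\tilde R$ with a matrix $\tilde R(t,s,x,u)$.
The operator $\hat Y$ does not raise the degree of a polynomial in~$w$, and $\hat F$ raises it by at most one.
By~\eqref{eq:WE2}, $[\hat Y,[\hat Y,\hat F]]B$ is therefore affine in~$w$.
Hence $X:=B_{ww}$ satisfies
\[
fX_w=[R,X],\quad -2ff'X_w=[\tilde R,X].
\]

Fix $(t,s,x,u)$, and let $\chi$ and $\tilde\chi$ be the characteristic polynomials of $\ad R$ and $\ad\tilde R$.
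Both $\chi(f\p_w)$ and $\tilde\chi(-2ff'\p_w)$ annihilate~$X$.
The function $f'$ is analytic and nonconstant.
Thus, for $y$ outside a discrete set, the polynomials $\chi(f\lambda)$ and $\tilde\chi(-2ff'\lambda)$ in~$\lambda$ have no common nonzero roots.
For these~$y$ we get $\p_w^{N^2}X=0$, and by continuity this holds everywhere.
So $B=\sum_{i=0}^dB^iw^i$ is a polynomial in~$w$.

Let $d\geqslant2$.
The coefficients of $w^{d+1}$ and $w^d$ in the second equation of~\eqref{eq:WE2} give
\[
B^d_y=0,\quad B^{d-1}_y=-(\p_t+u\p_x-\ad A^0)B^d.
\]
Thus $B^{d-1}$ is affine in~$y$.
The coefficient of $w^{d-1}$ in the first equation gives $d\,fB^d=[R,B^{d-1}]$.
Since $f''\not\equiv0$, it follows that $B^d=0$.
\end{proof}

\begin{theorem}\label{thm:zcr}
The equation~\eqref{eq:main} has no irreducible zero-curvature representation of rank greater than one.
Every zero-curvature representation is gauge equivalent, near each point of an open dense subset of its domain, to one with upper triangular matrices.
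\end{theorem}

\begin{proof}
We continue the argument with $B=B^0+wB^1$.
The coefficients of $w^2$ and $w$ in the second equation of~\eqref{eq:WE2} give
\begin{equation}\label{eq:last}
B^1_y=0,\quad B^0_y+(\p_t+u\p_x-\ad A^0)B^1=T'A^0_u.
\end{equation}
Since $B_u=-R(t,s,x)$, the matrices $B^1$ and $B^0_y$ do not depend on~$u$.
The $u$-derivative of~\eqref{eq:last} shows that $T'A^0_{uu}$ does not depend on~$y$, so $A^0_{uu}=0$.
A gauge transformation $G(t,s,x)$ with $G_x=-GA^0_u$ preserves the form of $A$ and $B$ and makes $A^0_u=0$.

Now \eqref{eq:last} shows that $B^0$ is affine in~$y$.
The coefficient of $u^2$ in the second equation of~\eqref{eq:WE2} gives $R_x=0$.
The first equation of~\eqref{eq:WE2} at $w=0$ becomes $fB^1=R_s+[R,B^0]$, whence $B^1=0$.
Then $\hat D_sR=fB_w=0$, and $R=0$ by Lemma~\ref{lem:schur}.
By \eqref{eq:WE} and~\eqref{eq:last}, $A$ and $B$ depend only on $(t,s,x)$, and
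\[
B_t+uB_x-[A,B]=A_s+TA_x.
\]
Thus $A_x=B_x=0$, and $(A,B)$ is a flat connection on the $(t,s)$-plane.
It is locally gauge equivalent to zero, which contradicts irreducibility.

Consequently, for $N\geqslant2$ every subdomain contains a smaller one on which there is a proper nonzero invariant subbundle.
There the representation is gauge equivalent to a block triangular one, whose diagonal blocks are zero-curvature representations.
Induction on $N$ proves the second assertion.
\end{proof}

\begin{remark}\label{rem:euler}
A Lax pair $\Phi_t=\check A\Phi$, $\Phi_x=\check B\Phi$ of the Eulerian system~\eqref{eq:SGN} corresponds to $A=\check A+u\check B$ and $B=\check B/h$, which do not involve~$s$.
In this case the triangularizing gauge transformation can be chosen not to involve~$s$ either.
To see this, admit only subbundles and gauge transformations that do not involve~$s$.
Two places in the proof need a comment.
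In the first setting of Lemma~\ref{lem:schur}, the $a_k$ are now constants, so one can take $\tilde X={\rm e}^{\lambda s}X^0$, where $X^0$ does not involve~$s$.
The eigenspaces of $\tilde X$ then do not involve~$s$.
In the last step of Theorem~\ref{thm:zcr}, $A$ and $B$ depend only on~$t$.
They are gauge equivalent to $A=0$ and a constant~$B$, and an eigenvector of $B$ spans an invariant subbundle.
\end{remark}

The diagonal entries of a triangular representation form conserved currents, and a diagonal gauge transformation adds arbitrary trivial currents to them.
Theorems~\ref{thm:clSGN} and~\ref{thm:zcr} and Remark~\ref{rem:euler} thus give the following.

\begin{corollary}\label{cor:final}
Near generic points, every matrix Lax pair of the SGN equations~\eqref{eq:SGN} is gauge equivalent to a triangular one whose diagonal entries are linear combinations, with constant coefficients, of the five currents $\dd s,\Omega_1,\dots,\Omega_4$.
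\end{corollary}

If a Lax pair depends on a spectral parameter, this applies to each value of the parameter.

\section{Conclusion}\label{sec:concl}

We have shown that the one-dimensional SGN equations have four independent generalized symmetries, all of them Lie symmetries, and five independent local conservation laws (Theorems~\ref{thm:symSGN} and~\ref{thm:clSGN}).
They have no irreducible Lax pair of rank greater than one (Theorem~\ref{thm:zcr} and Corollary~\ref{cor:final}).
Theorems~\ref{thm:sym}, \ref{thm:cl} and~\ref{thm:zcr} establish the corresponding nonintegrability for every equation~\eqref{eq:main} with nonpolynomial~$T$.

All three results come from Lemma~\ref{lem:key}.
Its part (b) makes the leading coefficient of a linearized symmetry scalar, and its part (c) obstructs the next coefficient.
Together they imply Lemma~\ref{lem:twist}, which reduces zero-curvature representations of any order to a problem of order zero.

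Some condition on $T$ and $e$ is necessary, since $T=y$ and $e=y^2/2$ give a linear equation with symmetries of all orders.
We have not classified the equations with polynomial~$T$.
Our results concern local objects, and they say nothing about Lax pairs with nonlocal coefficients or with values in infinite-dimensional algebras.
It would be interesting to extend them to the SGN equations with surface tension, to multi-layer Green--Naghdi systems and to two horizontal dimensions.

\end{document}
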